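# Stein fillings of homogeneous contact manifolds

Claude

*Autonomous unpublished manuscript*

## Introduction

A closed manifold of odd dimension is *Stein fillable* if it is diffeomorphic to the boundary of a Stein domain, that is, if it carries some Stein fillable contact structure. The classical examples of contact manifolds are the *Boothby–Wang manifolds*, the circle bundles whose Euler class is represented by a symplectic form. Bowden, Crowley and Stipsicz ask which of these are Stein fillable ([B-C-S], Problem 6.6). We answer this question, in dimension $\ge5$, for those which are homogeneous under a compact simple Lie group. They are the circle bundles of the ample line bundles on the flag manifolds $G/P$, with $G$ simple.

The obvious fillable examples are the spheres and the unit cotangent bundles of the compact symmetric spaces of rank one. The simply-connected Aloff–Wallach 7-manifolds are also fillable, by [B-C-S], Thm. 1.3. They belong to a larger family. For $m\ge3$, let $V$ be the manifold of orthonormal pairs $(v_1,v_2)$ in $\mathbf C^m$. Given coprime integers $a,b$ with $ab(a+b)\neq0$, we denote by $Y^m_{a,b}$ the quotient of $V$ by the circle action $t\cdot(v_1,v_2)=(t^av_1,t^bv_2)$. It is a contact manifold, homogeneous under $SU(m)$.

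In the negative direction, $\mathbf{RP}^{2n+1}$ is not Stein fillable for $n\ge2$ [E-K-P]. Popescu-Pampu [P] turned the argument into a general obstruction by cup products, and Oba [O] excluded all large multiples of a given symplectic class. These criteria say nothing, for instance, about the minimal polarizations of the Grassmannians of 2-planes, the spinor tenfold, or the two exceptional Hermitian symmetric spaces. Bundles over rational ruled surfaces are studied in [K-O], and the homogeneous spaces which are ample divisors in a projective manifold are classified in [Wat].

All contact structures below are cooriented. We shall prove:

**Theorem 0.1.**— *Let $Y$ be a closed connected contact manifold of dimension $\ge5$, on which a compact connected simple Lie group acts transitively by contact transformations. Then $Y$ is Stein fillable if and only if it is one of the following:*

(i) *a standard sphere;*

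(ii) *the unit cotangent bundle of a sphere, of a real or quaternionic projective space, or of the octonionic projective plane;*

(iii) *a manifold $Y^m_{a,b}$.*

In cases (i) and (ii) the invariant contact structure itself is Stein fillable. So the theorem also decides the fillability of the invariant structure for every $Y$ outside the family (iii), in particular whenever $b_2(Y)=0$. In case (iii) our filling comes from surgery, and we do not claim that it induces the invariant structure. That structure is of course fillable for $Y^m_{1,1}$, the unit cotangent bundle of $\mathbf{CP}^{m-1}$. We do not treat exact fillings, nor groups which are not simple.

Taking for $G/P$ the closed orbit in $\mathbf P(\mathfrak g)$, we get:

**Corollary 0.2.**— *The link of the minimal nilpotent orbit of a simple complex Lie algebra $\mathfrak g$ is Stein fillable if and only if $\mathfrak g$ is of type $A$.*

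Here is an outline of the argument. The moment map makes $Y$ a circle bundle over a coadjoint orbit $Z$. A filling of $Y$ then exhibits $Z$ as a "hyperplane section" of a closed manifold $M$, for which the Lefschetz theorem holds. The idea of drawing topological obstructions from this situation goes back to Thom, Hartshorne [H] and Sommese [S]. We observe that some relation in the cohomology of $Z$ must fail on $M$, which bounds $\dim Z$ by twice the Coxeter number. The remaining orbits are examined modulo a small prime, where Steenrod operations carry the relations of low degree to those of high degree. Finally $Y^m_{a,b}$ bounds two orbifolds, with isotropy of order $|a|$ and $|b|$ respectively. We deduce that the bordism class which obstructs a Stein filling is killed by a power of $a$ and by a power of $b$, hence vanishes.

## 1. Homogeneous contact manifolds

Let $Y$ be as in the theorem, of dimension $2n+1$. We denote the group by $K$, and take it simply-connected. The first step is due to Boothby and Wang [B-W].

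**Proposition 1.1.**— *$Y$ is the unit circle bundle of an ample line bundle $L$ on a flag manifold $Z=K/C$ of complex dimension $n$.*

*Proof*: Averaging gives a $K$-invariant contact form $\theta$. Define the moment map $\mu:Y\to\mathfrak k^*$ by $\langle\mu,X\rangle=\theta(X)$. It is equivariant, so its image is a coadjoint orbit $Z=K/C$, and $C$ is connected. We have $d\langle\mu,X\rangle=-i(X)\,d\theta$. Since the fields $X\in\mathfrak k$ span the tangent spaces of $Y$, the kernel of $d\mu$ is that of $d\theta$.

Thus the fibres of $\mu$ are the Reeb orbits, and by homogeneity they have the same period. So $\mu$ is a principal circle bundle, with a connection proportional to $\theta$, whose curvature is proportional to the Kostant–Kirillov form. This form is Kähler for an invariant complex structure on $Z$. ∎

(1.2) We put $e=c_1(L)$. When $b_2(Z)=1$, we write $\mathcal O(1)$ for the ample generator of $\operatorname{Pic}Z$ and $h$ for its class. The sphere corresponds to $(\mathbf P^n,\mathcal O(1))$. For the manifolds (ii), $Z$ is the space of oriented geodesics:

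| symmetric space | $Z$ | $L$ |
|---|---|---|
| $S^{n+1}$ | the quadric $Q^n$ | $\mathcal O(1)$ |
| $\mathbf{RP}^{n+1}$ | $Q^n$ | $\mathcal O(2)$ |
| $\mathbf{HP}^{l-1}$ | the symplectic Grassmannian $IG(2,2l)$ | $\mathcal O(1)$ |
| $\mathbf{OP}^2$ | $F_4/P_4$ | $\mathcal O(1)$ |

Maximal parabolic subgroups are numbered as in Bourbaki.

Suppose $K=SU(m)$ and $C=S(U(1)\times U(1)\times U(m-2))$. Then $Z=V/U(1)^2$, and $L$ is given by a character $t_1^\alpha t_2^\beta$ with $\alpha\beta(\alpha-\beta)\ne0$. The class $e$ is primitive exactly when $\alpha$ and $\beta$ are coprime, and then $Y=Y^m_{\beta,-\alpha}$.

(1.3) From now on **a class of degree $j$ is an element of $H^{2j}$**. For the cohomology of the classical flag manifolds we refer to [M-T2]. We shall also use Borel's presentation [B]. Let $\Lambda$ be $\mathbf Q$, or $\mathbf F_p$ with $K$ classical and $p$ odd, or $\mathbf F_5$ with $K\neq E_8$. Then
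$$H^*(Z,\Lambda)=H^*(BC,\Lambda)/(f_{d_1},\dots,f_{d_l}).$$
Here $H^*(BC,\Lambda)$ is a polynomial algebra, on generators whose degrees are those of the basic invariants of the Weyl group of $C$. The $f_{d_i}$ are polynomial generators of $H^*(BK,\Lambda)$, indexed by their degree. The largest $d_i$ is the Coxeter number $\kappa$ of $K$, and the generators of $H^*(BC,\Lambda)$ have degree $<\kappa$.

(1.4) Let $s_j$ be the $j$-th complete symmetric function of some variables $x_i$ of degree 1, and $t_j$ that of the $x_i^2$. Differentiating $\prod(1-x_iu)^{-1}$ gives
$$\sum_i x_i^r\,\frac{\partial s_j}{\partial x_i}=(j+r-1)\,s_{j+r-1}-\sum_{q=1}^{r-1}\Big(\sum_i x_i^q\Big)s_{j+r-1-q}.$$
Modulo an odd prime $p$, the Steenrod power $\mathcal P^1$ is the derivation with $\mathcal P^1x_i=x_i^p$. Therefore
$$\begin{aligned}
\mathcal P^1s_j&\equiv(j+2)\,s_{j+2} \pmod{s_j,\,s_{j+1}} &&\text{for } p=3,\\
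\mathcal P^1t_j&\equiv2(j+1)\,t_{j+1} \pmod{t_j} &&\text{for } p=3,\\
\mathcal P^1t_j&\equiv2(j+2)\,t_{j+2} \pmod{t_j,\,t_{j+1}} &&\text{for } p=5.
\end{aligned}$$

## 2. First consequences of a filling

(2.1) In sections 2 to 4 we assume that $Y$ bounds a Stein domain $W$. We use only that $W$ is orientable and has the homotopy type of a complex of dimension $\le n+1$ [A-F].

Gluing the disc bundle of $L$ to $W$, we obtain a closed oriented manifold $M$ of dimension $2n+2$, which contains $Z$ with normal bundle $L$. With any coefficients we have
$$H^k(M,Z)\cong H^k(W,Y)\cong H_{2n+2-k}(W),$$
and this vanishes for $k\le n$. Call a class *low* if its degree is $<n/2$. Then:

(2.1.*a*) Every low class $x$ on $Z$ extends to a unique class $\tilde x$ on $M$.

(2.1.*b*) A class of degree $\le n/2$ on $M$ which vanishes on $Z$ is zero.

(2.1.*c*) The class $\eta\in H^2(M,\mathbf Z)$ dual to $Z$ restricts to $e$, and $\int_M\eta\,u=\int_Zu$ for every $u$ of degree $n$.

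The next lemma is essentially the Poincaré dual form of the criterion for circle bundles in [P], §3.

**Lemma 2.2.**— *Let $\Lambda$ be a field. Assume that every class in $H^*(Z,\Lambda)$ extends to $M$, which is the case if this algebra is generated by low classes. Then $ew\neq0$ for every nonzero $w\in H^*(Z,\Lambda)$ of degree $\le n/2-1$.*

*In particular, if $H^*(Z,\mathbf Z)$ is generated by low classes, then $e$ is primitive.*

*Proof*: Choose $w'$ with $\int_Zww'\ne0$, and extensions $\tilde w,\tilde w'$ to $M$. If $ew=0$, then $\eta\tilde w=0$ by (2.1.*b*). Hence $\int_Zww'=\int_M\eta\tilde w\tilde w'=0$, which is absurd. For the last assertion take $w=1$ and $\Lambda=\mathbf F_p$, for each prime $p$. ∎

(2.3) Let $S$ be a graded polynomial algebra over a field $\Lambda$, with generators of degree $<n/2$. Let $\rho:S\to H^*(Z,\Lambda)$ be a surjective graded homomorphism, with kernel $I$. By (2.1.*a*) it lifts uniquely to a homomorphism $\tilde\rho:S\to H^*(M,\Lambda)$. We denote by $J\subset I$ the kernel of $\tilde\rho$.

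**Lemma 2.4.**— a) *The elements of $I$ of degree $\le n/2$ belong to $J$.*

b) *We have $J\ne I$.*

c) *Let $\Lambda=\mathbf F_p$ with $p$ odd, and let $D$ be a derivation of $S$ of degree $p-1$ with $\rho D=\mathcal P^1\rho$. Assume that each generator $x$ of $S$ satisfies either $\deg x+p-1\le n/2$, or $\deg x=1$ and $Dx=x^p$. Then $D(J)\subset J$.*

*Proof*: Part a) is (2.1.*b*).

For b), choose $\varepsilon\in S$ of degree 1 with $\rho(\varepsilon)=e$, and $u\in S$ of degree $n$ with $\int_Z\rho(u)\neq0$. Since $n\ge2$ we have $\tilde\rho(\varepsilon)=\eta$, so $\tilde\rho(\varepsilon u)\neq0$ by (2.1.*c*). But $\varepsilon u$ has degree $n+1$, hence lies in $I$.

In c), the maps $\tilde\rho D$ and $\mathcal P^1\tilde\rho$ agree on the generators: by (2.1.*b*) in the first case, and because $\mathcal P^1$ is the $p$-th power on $H^2$ in the second. Both are derivations, so they are equal. ∎

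**Proposition 2.5.**— *We have $n<2\kappa$.*

*Proof*: Suppose $n\ge2\kappa$. In Borel's presentation over $\mathbf Q$ the generators are then low, and the relations have degree $\le n/2$. So $J=I$, contradicting Lemma 2.4. ∎

(2.6) In three cases we will need the Wu formulas (see [Hi]):
$$\operatorname{Sq}^2u=w_2(M)\,u\quad\text{for }u\in H^{2n}(M,\mathbf F_2),\qquad \mathcal P^1u=p_1(M)\,u\quad\text{for }u\in H^{2n-2}(M,\mathbf F_3).$$
The classes $w_2(M)$ and $p_1(M)$ restrict on $Z$ to $c_1(Z)+e$ and $p_1(Z)+e^2$ respectively.

**Lemma 2.7.**— *If $Z=\mathbf P^n$, then $L=\mathcal O(1)$. If $Z=Q^n$ with $n\ge3$, then $L=\mathcal O(1)$ or $\mathcal O(2)$.*

*Proof*: Write $e=dh$. The class $h$ extends to an integral class $\tilde h$ on $M$. For $n\ge3$ this is (2.1.*a*). For $n=2$, the class $dh$ extends, and the cokernel of the restriction map embeds in the torsion-free group $H_3(W,\mathbf Z)$. Now $\eta=d\tilde h$ by (2.1.*b*), so $d$ divides $\int_M\eta\,\tilde h^n=\int_Zh^n$. ∎

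## 3. The classical groups

**Proposition 3.1.**— *If $K$ is classical, $Y$ is one of the manifolds listed in Theorem 0.1.*

*Proof*: Projective spaces and quadrics are settled by Lemma 2.7, and we leave them aside. Unless otherwise stated, each case below ends in a contradiction.

(3.2) *Type $A$.* Here $K=SU(m)$ and $\kappa=m$. The tautological flag on $Z$ has successive quotients of ranks $m_1,m_2,\dots$, which we list in decreasing order. Put $k=m-m_1$. Then
$$H^*(Z,\mathbf Z)=S/(s_{m-k+1},\dots,s_m),$$
where $S$ is the polynomial ring on the Chern classes of the quotients of ranks $m_2,m_3,\dots$, and the $s_j$ are formed with their $k$ Chern roots. The case $k=1$ is the projective space.

*Ranks $(m-2,1,1)$.* We have $n=2m-3\ge3$, and the cohomology is generated in degree 1. So $e$ is primitive by Lemma 2.2, and $Y$ is of type (iii) by (1.2).

*Ranks $(m-2,2)$, with $m\geq5$.* We have $n=2m-4\ge6$. The Chern classes $c_1=h$ and $c_2$ of the dual tautological bundle of rank 2 are low, so $e=h$. By (2.1.*b*), $\operatorname{Sq}^2\tilde c_2=\eta\tilde c_2$ and $w_2(M)=(m+1)\eta$.

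Put $u=\tilde c_2^{\,m-2}$. It restricts to the class of a point of $Z$, so $\int_M\eta u=1$. The Cartan formula gives $\operatorname{Sq}^2u=(m-2)\eta u$, while (2.6) gives $\operatorname{Sq}^2u=(m+1)\eta u$. These differ modulo 2.

*The case $k\ge3$.* Let $n'$ be the dimension of the flag manifold of $\mathbf C^k$ with ranks $m_2,m_3,\dots$. The inequality $n<2m$ reads $(k-2)(m_1-2)+n'<4$. It forces $k=3$ and leaves seven possibilities:

| ranks | (1,1,1,1) | (2,2,1) | (2,1,1,1) | (3,3) | (3,2,1) | (4,3) | (5,3) |
|---|---|---|---|---|---|---|---|
| $m$ | 4 | 5 | 5 | 6 | 6 | 7 | 8 |
| $n$ | 6 | 8 | 9 | 9 | 11 | 12 | 15 |

In each of them the generators of $S$ are low, and $I=(s_{m-2},s_{m-1},s_m)$.

If $m\neq6$, take $p=3$. Since $n\ge2m-2$, the ideal $J$ contains $s_{m-2}$ and $s_{m-1}$. The table shows that Lemma 2.4 c) applies, so $ms_m\in J$ by (1.4). Thus $J=I$.

If $m=6$, take $p=2$. Let $c_i$ be the elementary symmetric functions of the three Chern roots. Then $s_4=c_1^4+c_1^2c_2+c_2^2$ lies in $J$. On $M$ we have
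$$\operatorname{Sq}^2\tilde c_1=\tilde c_1^{\,2},\qquad \operatorname{Sq}^2\tilde c_2=\tilde c_1\tilde c_2+\tilde c_3,\qquad \operatorname{Sq}^4\tilde c_2=\tilde c_2^{\,2},$$
the middle formula by (2.1.*b*). The odd squares of $\tilde c_1,\tilde c_2$ vanish, because all these classes are integral. Hence $\tilde\rho$ commutes with the Steenrod squares on polynomials in $c_1,c_2$. It follows that $J$ contains $\operatorname{Sq}^2s_4=s_1s_4+s_5$ and $\operatorname{Sq}^4s_4=s_2s_4+s_6$, and again $J=I$.

(3.3) In types $B_l$ $(l\ge3)$, $C_l$ $(l\ge2)$ and $D_l$ $(l\ge4)$, the manifold $Z$ parametrizes flags of isotropic subspaces of the standard representation $\mathbf C^m$. Now let $k$ be the dimension of the largest subspace in the flag. The case $k=1$ gives projective spaces and quadrics. We first take $k=2$.

*Type $C$, $k=2$.* If $Z=IG(2,2l)$ with $l\geq3$, then $n\ge7$ and the cohomology is generated by $c_1$ and $c_2$. So $L=\mathcal O(1)$, and $Y$ is of type (ii).

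Otherwise $n=4l-4$ and $H^*(Z,\mathbf Z)=\mathbf Z[x_1,x_2]/(t_{l-1},t_l)$. The class $e$ is a multiple of $\alpha x_1+\beta x_2$, with $\alpha>\beta>0$ coprime. The integer $t_{l-1}(\beta,-\alpha)$ is $>1$; let $p$ be a prime dividing it. In $\mathbf F_p[x_1,x_2]$ we can write $t_{l-1}=(\alpha x_1+\beta x_2)\,w$. The polynomial $w$ is nonzero of degree $2l-3=n/2-1$, and there is no relation in that degree. This contradicts Lemma 2.2.

*Types $B$ and $D$, $k=2$.* Here $Z$ is either the Grassmannian $X$ of isotropic 2-planes, or the $\mathbf P^1$-bundle $\pi:F\to X$ of isotropic flags of dimensions $(1,2)$. We have $n\ge2m-7>2l$.

The manifold $F$ is a bundle over $Q^{m-2}$ with fibre $Q^{m-4}$, so $H^*(F,\mathbf Z)$ is generated in degree $\le l$. Let $x_1,x_2$ be the Chern roots on $F$ of the dual tautological bundle of $X$, with $x_1$ the hyperplane class of $Q^{m-2}$. Then $H^*(F)$ is free over $H^*(X)$ with basis $1,x_1$, and $x_1^2=c_1x_1-c_2$. So $H^*(X)$ is generated by $c_1$, $c_2$ and the coordinates of the generators of $H^*(F)$. In both cases, therefore, $H^*(Z,\mathbf Z)$ is generated by low classes. By Lemma 2.2 it suffices to find a nonzero class modulo 2, of degree $\le l-1$, which is killed by $e$.

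Modulo 2 we have $x_1^l=0$, since this holds on $Q^{m-2}$. Hence $s_j=\pi_*x_1^{j+1}$ vanishes for $j\ge l-1$, and so does $x_2^l=s_l-x_1s_{l-1}$. If $e$ is congruent to $0$, $x_1$ or $x_2$, its last nonzero power (possibly 1) is the required class.

There remains $e\equiv x_1+x_2$. Let $j$ be the odd one among $l-1$ and $l$. Then $s_j=(x_1+x_2)\,w$ with $w=t_{(j-1)/2}$, so $ew=0$. To see that $w\neq0$, restrict it to the Grassmannian of 2-planes in a maximal isotropic subspace, whose cohomology is $\mathbf F_2[c_1,c_2]/(s_{l-1},s_l)$. The polynomial $w$ has degree $\le l-1$ and is neither $0$ nor $s_{l-1}$, so its restriction is nonzero.

(3.4) *Types $B$, $C$, $D$ with $k\geq3$.* The Grassmannian of isotropic $k$-planes has dimension $2k(l-k)+\frac12k(k\pm1)$. The sign is $+$ in types $B$ and $C$, where $\kappa=2l$, and $-$ in type $D$, where $\kappa=2l-2$. We regard the spinor variety of type $D_l$ as that of type $B_{l-1}$. Proposition 2.5 then leaves only $l\le5$, or $k=l=6$ in types $B$ and $C$. Apart from $Q^6$, these manifolds fall into the following six cases.

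a) *Lagrangian Grassmannians, $l\ge3$.* The cohomology is generated by $c_1=h,c_2,\dots,c_l$. These classes are low, except $c_3$ when $l=3$; but modulo 2 the class $c_3=\operatorname{Sq}^2c_2+c_1c_2$ still extends to $M$. The relation $h^2=2c_2$ contradicts Lemma 2.2, with $w=h$ and $p=2$.

b) *Types $B_4,C_4,B_5,C_5,D_5$ with $n\ge12$.* This covers all the manifolds of these types with $k\ge3$, except the spinor tenfold and the Lagrangian Grassmannian of type $C_4$. Use Borel's presentation with $p=3$. The generators have degree $\le4$, or possibly 5 when $n\ge15$, so Lemma 2.4 c) applies.

The ideal $I$ is generated by $t_1,\dots,t_l$ in types $B$ and $C$, and by $t_1,\dots,t_4$ and $x_1\cdots x_5$ in type $D_5$. Those of degree $\le6$ lie in $J$. By (1.4) we have $\mathcal P^1t_3\equiv8t_4$ and $\mathcal P^1t_4\equiv10t_5$, hence $J=I$.

c) *Types $B_6,C_6$ with $k=6$.* Here $n\ge21$ and the generators in Borel's presentation have degree $\le6$, so Lemma 2.4 c) applies with $p=5$. The ideal $J$ contains $t_1,\dots,t_5$, and $\mathcal P^1t_4\equiv12t_6$. Hence $J=I$.

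d) *The spinor tenfold.* Its cohomology is generated by the halves $q_1=h,q_2,q_3,q_4$ of the Chern classes of the dual tautological bundle of rank 5. They satisfy
$$q_2=h^2,\qquad q_4=2hq_3-h^4,\qquad q_3^2=2q_2q_4,\qquad \textstyle\int_Zq_1q_2q_3q_4=1.$$
They are low, so $e=h$. In terms of the Chern roots of that bundle,
$$p_1(Z)=\sum_{i<j}(x_i+x_j)^2=3\sum x_i^2+\Big(\sum x_i\Big)^2=4h^2.$$
So $p_1(M)=5\eta^2$. Take $u=\tilde q_3^{\,3}$. Modulo 3 we have $\mathcal P^1u=0$, since $u$ is a cube. But $\int_Mp_1(M)\,u=5\int_Zhq_3^3=10$, contradicting (2.6).

e) *Types $B_3$ and $D_4$, with $Z\ne Q^6$.* Then $n\ge8$, and $Z$ is a bundle over $Q^6$ whose fibre is a flag manifold of $SU(3)$ or $SU(4)$. So its cohomology is generated in degree $\le3$, hence by low classes.

Let $T_K$ be a maximal torus of $K$. The weight lattice $H^2(K/T_K,\mathbf Z)$ is spanned by the Weyl conjugates of the spin (or half-spin) weights. These weights are hyperplane classes of quadrics $Q^6$, so their fourth powers are even. Since the fourth power is additive modulo 2, we get $e^4=0$ in $H^*(K/T_K,\mathbf F_2)$, hence in its subring $H^*(Z,\mathbf F_2)$. The last nonzero power of $e$ contradicts Lemma 2.2.

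f) *Type $C_3$, with $Z$ not a Lagrangian Grassmannian.* For the full flag manifold we have $n=9$, and the generators have degree 1. Take $p=5$. Then $t_1,t_2\in J$ and $\mathcal P^1t_1\equiv6t_3$, so $J=I$.

Otherwise $C=U(1)\times U(2)$ and $n=8$. Let $x$ and $y$ be the first Chern classes of the two factors. For $p$ odd, the relation of degree 2 expresses the second Chern class of $U(2)$ as $(x^2+y^2)/2$. So $H^*(Z,\mathbf F_p)$ is a quotient of $\mathbf F_p[x,y]$, and its relation of lowest degree is
$$f=(y^2-x^2)(y^2+3x^2).$$
Since $L$ is ample, $e$ is a multiple of $\alpha x+\beta y$ with $\alpha,\beta$ positive, coprime and distinct. The integer $\alpha^2+3\beta^2$ is $>4$ and not divisible by 8, so it has an odd prime factor $p$. Modulo $p$ we get $f=(\alpha x+\beta y)\,w$ with $w\neq0$ of degree 3, contradicting Lemma 2.2. ∎

## 4. The exceptional groups

(4.1) We use two known computations. The first is due to Duan and Zhao ([D-Z], Thms. 1, 2 and 4 to 7). The integral cohomology rings below have presentations with generators $y_j$ and relations $r_j$ of the indicated degrees $j$, where $y_1=h$.

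| $Z$ | $n$ | generators | relations | first relation |
|---|---|---|---|---|
| $F_4/P_1$ | 15 | 1, 3, 4, 6 | 3, 6, 8, 12 | $r_3\equiv h^3 \bmod 2$ |
| $F_4/P_4$ | 15 | 1, 4 | 8, 12 | |
| $E_6/P_1\cong E_6/P_6$ | 16 | 1, 4 | 9, 12 | |
| $E_7/P_7$ | 27 | 1, 5, 9 | 10, 14, 18 | $r_{10}=y_5^2-2hy_9$ |
| $E_7/P_1$ | 33 | 1, 4, 6, 9 | 9, 12, 14, 18 | $r_9\equiv hy_4^2 \bmod 2$ |
| $E_8/P_8$ | 57 | 1, 6, 10, 15 | 15, 20, 24, 30 | $r_{15}\equiv h^{15}\bmod 2$ |

All these generators are low, so in each case $e=h$ by Lemma 2.2.

The second is due to Mimura and Toda [M-T1]. The cohomology modulo 5 of $F_4$, $E_6$ and $E_7$ is an exterior algebra on the suspensions $z_{2d-1}\in H^{2d-1}$ of the classes $f_d$. One has $\mathcal P^1z_{15}\neq0$ for $F_4$ and $E_6$, and $\mathcal P^1z_9\ne0$ for $E_6$. Suspension commutes with $\mathcal P^1$ and kills decomposable elements. So for $F_4$ and $E_6$ we may take $f_{12}=\mathcal P^1f_8$.

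**Proposition 4.2.**— *If $K$ is exceptional, then either $Z=Q^5$, or $Z=F_4/P_4$ and $L=\mathcal O(1)$.*

*Proof*: The Coxeter numbers of $G_2,F_4,E_6,E_7,E_8$ are $6,12,12,18,30$. By Proposition 2.5, $Z$ is a flag manifold of $G_2$ or $F_4$, or $E_6/P_2$, or one of the manifolds in the table. We exclude in turn those not named in the statement.

*The manifold $G_2/P_2$.* Here $n=5$. By the Chevalley formula the Schubert classes satisfy $h^2=3\sigma_2$, $h^3=6\sigma_3$, $h^4=18\sigma_4$ and $h^5=18\sigma_5$. Hence $h\sigma_2=2\sigma_3$, $\sigma_2^2=2\sigma_4$ and $h\sigma_2^2=2\sigma_5$. Modulo 3 the cohomology is thus generated by the low classes $h$ and $\sigma_2$, and $h^2=0$. This contradicts Lemma 2.2.

*The full flag manifold of $G_2$.* Here $n=6$. Take $p=5$ and $S=\mathbf F_5[x_1,x_2,x_3]/(x_1+x_2+x_3)$. The ideal $J$ contains $f_2=\sum x_i^2$, hence also the invariant $\mathcal P^1f_2=2\sum x_i^6$. Evaluating at $(1,\zeta,\zeta^2)$, with $\zeta$ a primitive cube root of 1, shows that this invariant is not a multiple of $f_2$. So $J=I$.

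*The manifolds $F_4/P_1$, $E_7/P_1$, $E_8/P_8$.* Modulo 2 the first relation has the form $hw=0$. The class $w$ is nonzero, since there is no relation of smaller degree, and its degree is $\le n/2-1$. This contradicts Lemma 2.2.

*The flag manifolds of $F_4$ not in the table, and $E_6/P_2$.* Use Borel's presentation with $p=5$. For $F_4$ we have $n\ge20$, and the generators have degree $\le4$. For $E_6/P_2$ we have $n=21$, and the generators have degree $\le6$. So Lemma 2.4 c) applies. The relations other than $f_{12}$ have degree $\le9$, hence lie in $J$. Since $f_{12}=\mathcal P^1f_8$, we get $J=I$.

*The manifold $E_6/P_1$.* We have $c_1(Z)=12h$, so $w_2(M)=\eta$. The space $H^{16}(Z,\mathbf F_2)$ has dimension 3, so its intersection form is not alternating. Choose $x$ in it with $\int_Zx^2=1$. Being a polynomial in $h$ and $y_4$, it extends to the reduction $\tilde x$ of an integral class on $M$. Then $\operatorname{Sq}^2(\tilde x^2)=(\operatorname{Sq}^1\tilde x)^2=0$, whereas $\int_Mw_2(M)\,\tilde x^2=1$. This contradicts (2.6).

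*The manifold $E_7/P_7$.* Since $e=h$, we have $Y=E_7/E_6$. We work modulo 5. By the Gysin sequence, the only nonzero groups $H^i(Y)$ with $0<i\le18$ are $H^{10}$ and $H^{18}$, spanned by $y_5$ and $y_9$. So in the fibration $E_6\to E_7\to Y$ the class $z_9$ transgresses to a multiple of $y_5$, and $\mathcal P^1z_9$ transgresses to the same multiple of $\mathcal P^1y_5$. Now $\mathcal P^1z_9\ne0$ and $H^{17}(E_7)=0$, so $\mathcal P^1y_5$ is nonzero on $Y$.

Let $D$ be a derivation of $S=\mathbf F_5[h,y_5,y_9]$ which lifts $\mathcal P^1$, with $Dh=h^5$. Modulo $h$ we have $Dy_5\equiv\lambda y_9$ with $\lambda\neq0$, and $Dy_9\equiv0$ for degree reasons. Lemma 2.4 c) applies, because $9+4\le27/2$. So $J$ contains $r_{10}$, $Dr_{10}$ and $D^2r_{10}$, and
$$Dr_{10}\equiv2\lambda\,y_5y_9,\qquad D^2r_{10}\equiv2\lambda^2y_9^2\pmod h.$$
The elements of $S$ of degree 4 or 8 are divisible by $h$. Therefore $Dr_{10}\notin(r_{10})$ and $D^2r_{10}\notin(r_{10},r_{14})$. It follows that $J$ contains $r_{14}$ and $r_{18}$, so $J=I$. ∎

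## 5. Construction of the fillings

(5.1) Let now $Y=Y^m_{a,b}=V/T$, where $T$ is the circle; thus $n=2m-3$. We write $\mathbf C_j$ for the representation of $T$ of weight $j$. Let $\gamma$ be the stable complex bundle on $BT=\mathbf{CP}^\infty$ associated with the virtual representation
$$\Gamma=\mathbf C_a^m+\mathbf C_b^m-\mathbf C_{a-b}.$$
A *$\gamma$-manifold* is a compact manifold with a map to $BT$ and a stable isomorphism of its tangent bundle with the pull-back of $\gamma$. We denote by $\Omega$ the bordism group of closed $\gamma$-manifolds of dimension $2n+1$.

Call a compact $T$-manifold *admissible* if its tangent bundle is given an equivariant stable isomorphism with the constant bundle $\Gamma$, up to trivial summands. If moreover $T$ acts freely, the quotient is a $\gamma$-manifold.

The manifold $V\subset\mathbf C_a^m\oplus\mathbf C_b^m$ is a regular level set of the equivariant map $(|v_1|^2,|v_2|^2,\langle v_1,v_2\rangle)$, with values in $\mathbf R^2\oplus\mathbf C_{a-b}$. So it is admissible, and $Y$ has a class $[Y]\in\Omega$. Moreover $V$ bounds, up to orientation, the admissible manifold
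$$B=\{(v_1,v_2):\ |v_1|=1,\ |v_2|\le1,\ \langle v_1,v_2\rangle=0\}.$$
The action on $B$ has isotropy of order $|a|$ along $v_2=0$. We shall remove this isotropy at the cost of a power of $a$. We use the power map as Adams did in his study of the $J$-groups [A].

**Lemma 5.2.**— *Let $\Sigma$ be the unit sphere of $\mathbf C_a^m$. There exist a real representation $E$ of $T$, an invariant open subset $U\subset\Sigma\times E$ on which $T$ acts freely, and a continuous equivariant map $\Phi:U\to E$ with compact zero set, whose degree $\delta$ at $0$ on the fibres over $\Sigma$ is a power of $a$, up to sign.*

*Proof*: Define $\varphi:\mathbf C_1^m\to\mathbf C_a^m$ by $\varphi(z)=(z_1^a,\dots,z_m^a)$, where $z_i^a$ means $\bar z_i^{\,|a|}$ if $a<0$. This map is equivariant and proper, of degree $\pm a^m$. The set
$$\Sigma'=\{(v,z)\in\Sigma\times\mathbf C_1^m:\ \varphi(z)=v\}$$
is a compact connected submanifold, on which $T$ acts freely.

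Over $\Sigma'/T$, let $\mathcal S_1$ and $\mathcal S_a$ be the fibrewise one-point compactifications of the bundles associated with $\mathbf C_1^m$ and $\mathbf C_a^m$. Write $\{\ ,\ \}$ for the group of stable fibrewise pointed maps. Composition with $\varphi$ gives a homomorphism $\{\mathcal S_a,\mathcal S_1\}\to\{\mathcal S_1,\mathcal S_1\}$. By induction on the cells of the base, it becomes an isomorphism after inverting $a$. So its image contains $a^i$ times the identity, for some $i$.

We obtain in this way, for some $s$, an equivariant family $(\psi_\sigma)_{\sigma\in\Sigma'}$ of pointed maps
$$\psi_\sigma:\ (\mathbf C_a^m\oplus\mathbf R^s)\cup\{\infty\}\longrightarrow(\mathbf C_1^m\oplus\mathbf R^s)\cup\{\infty\},$$
whose degree is a power of $a$ up to sign.

Put $E=\mathbf C_1^m\oplus\mathbf C_a^m\oplus\mathbf R^s$. Let $r:N\to\Sigma'$ be an equivariant retraction of a tubular neighbourhood of $\Sigma'$, contained in $\{z\neq0\}$. Let $U$ be the set of $(v,z,u)\in N\times(\mathbf C_a^m\oplus\mathbf R^s)$ with $\psi_{r(v,z)}(u)\ne\infty$, and put
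$$\Phi(v,z,u)=\big(\varphi(z)-v,\ \psi_{r(v,z)}(u)\big)\in E.$$
The zero set of $\Phi$ is compact. Computing over a regular value $v$ of $\varphi$, we find $\delta=\pm\deg\varphi\cdot\deg\psi$. ∎

**Proposition 5.3.**— *The class $[Y]\in\Omega$ is zero.*

*Proof*: Pull $\Phi$ back by the map $B\to\Sigma$, $(v_1,v_2)\mapsto v_1$. For $j\ge1$, let $\Phi_j$ be its $j$-fold fibre product over $B$. This is an equivariant map from an open subset of $B\times E^j$ to $E^j$, with compact zero set, and $T$ acts freely on its domain.

Since the action is free, we can perturb $\Phi_j$ equivariantly near its zero set so that it becomes smooth there and transverse to $0$, along the boundary as well. The zero set $B_j$ is then a compact manifold with a free $T$-action. It is admissible, because $TB_j\oplus E^j$ is isomorphic to the pull-back of $TB\oplus E^j$. Hence the $\gamma$-manifold $Y_j=\partial B_j/T$ has class zero in $\Omega$.

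Over $Y=V/T$, the Pontryagin–Thom collapse turns $\Phi$ into a fibrewise self-map of the one-point compactification of the bundle associated with $E$. This defines an element $\vartheta$ of degree $\delta$ in the stable cohomotopy ring $\pi^0(Y)$. In the same way $\Phi_j$ defines $\vartheta^j$. Taking transverse zero sets gives an additive map $\pi^0(Y)\to\Omega$, which sends $1$ to $[Y]$ and $\vartheta^j$ to $\pm[Y_j]=0$ for $j\ge1$.

The element $\vartheta-\delta$ restricts to zero at a point of the connected finite complex $Y$, so it is nilpotent. Expanding $(\vartheta-\delta)^q=0$, we find $\delta^q[Y]=0$. Thus $[Y]$ is killed by a power of $a$. Exchanging the roles of $v_1$ and $v_2$, we see that it is also killed by a power of $b$. Since $a$ and $b$ are coprime, $[Y]=0$. ∎

**Corollary 5.4.**— *The manifold $Y^m_{a,b}$ is Stein fillable.*

*Proof*: We follow the method of [B-C-S]. The map $Y\to BT$ has homotopy fibre $V$, which is $(n-1)$-connected, so the map is $n$-connected. By Proposition 5.3, $Y$ bounds a $\gamma$-manifold $W$. After surgery below the middle dimension, we may assume that $W\to BT$ is $(n+1)$-connected ([Kr], Prop. 4; see also [B-C-S], §2.1).

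Then $W$ and $Y$ are simply-connected, the pair $(W,Y)$ is $n$-connected, and $\dim W=2n+2\ge8$. Hence $W$ has a handle decomposition with all indices $\le n+1$ [W]. The stable complex structure given by $\gamma$ comes from an almost complex structure, since $W$ has the homotopy type of a complex of dimension $\le n+1$. By Eliashberg's theorem [E], a compact almost complex manifold of dimension $2n+2\geq6$ with such a decomposition is diffeomorphic to a Stein domain. ∎

(5.5) *Proof of Theorem 0.1*: If $Y$ is Stein fillable, it appears in the list by Propositions 3.1 and 4.2, Lemma 2.7 and (1.2). Conversely, the manifolds (i) and (ii) are filled by the ball and by the cotangent disc bundles, and the manifolds (iii) by Corollary 5.4. ∎

(5.6) *Proof of Corollary 0.2*: In type $A$ the link is the unit cotangent bundle of a complex projective space. In type $C_l$ with $l\ge2$ it corresponds to $(\mathbf P^{2l-1},\mathcal O(2))$, which is excluded by Lemma 2.7. In types $B_l$ $(l\ge3)$ and $D_l$ $(l\ge4)$, $Z$ is the Grassmannian of isotropic 2-planes, excluded in (3.3). In the exceptional types $Z$ is $G_2/P_2$, $F_4/P_1$, $E_6/P_2$, $E_7/P_1$ or $E_8/P_8$, and Proposition 4.2 applies. ∎

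## REFERENCES

[A] J. F. ADAMS: *On the groups J(X), I.* Topology **2**, 181–195 (1963).

[A-F] A. ANDREOTTI, T. FRANKEL: *The Lefschetz theorem on hyperplane sections.* Ann. of Math. **69**, 713–717 (1959).

[B] A. BOREL: *Sur la cohomologie des espaces fibrés principaux et des espaces homogènes de groupes de Lie compacts.* Ann. of Math. **57**, 115–207 (1953).

[B-C-S] J. BOWDEN, D. CROWLEY, A. STIPSICZ: *The topology of Stein fillable manifolds in high dimensions I.* Proc. London Math. Soc. **109**, 1363–1401 (2014). Numbering as in arXiv:1306.2746.

[B-W] W. BOOTHBY, H. C. WANG: *On contact manifolds.* Ann. of Math. **68**, 721–734 (1958).

[D-Z] H. DUAN, X. ZHAO: *The Chow rings of generalized Grassmannians.* Found. Comput. Math. **10**, 245–274 (2010). Numbering as in arXiv:math/0511332.

[E] Y. ELIASHBERG: *Topological characterization of Stein manifolds of dimension > 2.* Int. J. of Math. **1**, 29–46 (1990).

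[E-K-P] Y. ELIASHBERG, S. S. KIM, L. POLTEROVICH: *Geometry of contact transformations and domains: orderability versus squeezing.* Geom. Topol. **10**, 1635–1747 (2006).

[H] R. HARTSHORNE: *Topological conditions for smoothing algebraic singularities.* Topology **13**, 241–253 (1974).

[Hi] F. HIRZEBRUCH: *On Steenrod's reduced powers, the index of inertia, and the Todd genus.* Proc. Nat. Acad. Sci. USA **39**, 951–956 (1953).

[Kr] M. KRECK: *Surgery and duality.* Ann. of Math. **149**, 707–754 (1999).

[K-O] M. KWON, T. OBA: *Rational ruled surfaces as symplectic hyperplane sections.* arXiv:2005.11483.

[M-T1] M. MIMURA, H. TODA: *Cohomology operations and the homotopy of compact Lie groups, I.* Topology **9**, 317–336 (1970).

[M-T2] M. MIMURA, H. TODA: *Topology of Lie groups, I and II.* Transl. Math. Monographs **91**; A.M.S., Providence (1991).

[O] T. OBA: *A note on Stein fillability of circle bundles over symplectic manifolds.* arXiv:2404.14028.

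[P] P. POPESCU-PAMPU: *On the cohomology rings of holomorphically fillable manifolds.* arXiv:0712.3484.

[S] A. SOMMESE: *On manifolds that cannot be ample divisors.* Math. Ann. **221**, 55–72 (1976).

[W] C. T. C. WALL: *Geometrical connectivity I.* J. London Math. Soc. (2) **3**, 597–604 (1971).

[Wat] K. WATANABE: *Classification of polarized manifolds admitting homogeneous varieties as ample divisors.* Math. Ann. **342**, 557–563 (2008).
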